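# Pure descent for tilting modules and silting complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $n$-tilting modules descend along every faithfully flat homomorphism of commutative rings, for every $n$. Hence locally $n$-tilting quasi-coherent sheaves are fpqc local. This settles the problem left open by Hrbek, Šťovíček and Trlifaj. More generally, bounded silting complexes descend along all pure ring homomorphisms, also over noncommutative algebras. Boundedness cannot be dropped: we construct a complex over a commutative ring that is not silting but becomes silting after a faithfully flat base change.

## 1. Introduction

Modules are right modules and complexes are graded cohomologically. Unless indicated otherwise, Hom is taken in the derived category. For an object or class $\mathcal C$ in $D(A)$ put
$$\mathcal C^{\perp_{>0}}=\{Y:\operatorname{Hom}(C,Y[j])=0\text{ for all }C\in\mathcal C,\ j>0\},$$
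and define $\mathcal C^{\perp_{\le0}}$ and $\mathcal C^{\perp_{\mathbb Z}}$ similarly. We say that $\mathcal C$ *generates* if $\mathcal C^{\perp_{\mathbb Z}}=0$.

An object $T$ is *silting* if $(T^{\perp_{>0}},T^{\perp_{\le0}})$ is a t-structure. It is *bounded silting* if, in addition, it is isomorphic to a bounded complex of projective modules. A module, not necessarily finitely generated, is $n$-tilting if and only if it is silting and has projective dimension at most $n$. This follows from [PS, Cor. 2.6] and [BHM, Thm. 3.11].

### Previous results

Hrbek, Šťovíček and Trlifaj proved that locally $n$-tilting quasi-coherent sheaves are Zariski local [HST, Thm. 4.2]. They left open whether $n$-tilting modules descend along every faithfully flat map $R\to S$ of commutative rings. Breaz, Hrbek and Modoi [BHM] proved that silting objects ascend, and raised the descent problem for silting objects and for bounded silting complexes. Faithfully flat descent was known in the following cases.

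- Projective modules, by Raynaud and Gruson [RG]. For pure maps see also [He].
- $n$-tilting modules, if $n\le1$, or $R$ is noetherian, or the characteristic sequence is basic [HST, §4].
- Two-term silting complexes, by Breaz [Br].
- Bounded silting complexes, *provided that $S$ generates $D(R)$* [BHM, §6]. This covers Zariski covers, noetherian $R$, and $|R|<\aleph_\omega$.

To my knowledge, the last result is the best one available for general $n$. Transfer along abstract adjoint pairs is studied in [BMM].

The generation hypothesis can fail. Dai and Hu recently constructed a faithfully flat map $R\to S$ with $R\neq 0$ and $\operatorname{Ext}^m_R(S,R)=0$ for all $m\geq 0$ [DH, Prop. 4.3]. So the general problem cannot be solved by verifying that hypothesis.

### New results

A homomorphism $R\to S$ of commutative rings is *pure* if $M\to M\otimes_RS$ is injective for every $R$-module $M$. Examples are faithfully flat maps, maps that split $R$-linearly, and $R\to\prod_{\mathfrak m}R_{\mathfrak m}$.

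**Setting.** Let $R\to S$ be pure. Let $A$ be an associative $R$-algebra with $\operatorname{Tor}^R_{>0}(A,S)=0$; this is automatic if $A=R$ or if $S$ is flat. Put $B=A\otimes_RS$, and $X_S=X\otimes^{\mathbf L}_AB$ for $X\in D(A)$.

**Theorem A.** *An object $T\in D(A)$ is bounded silting if and only if $T_S\in D(B)$ is bounded silting. In that case*
$$T^{\perp_{>0}}=\{Y:Y_S\in T_S^{\perp_{>0}}\}.$$
*Moreover, if $T_S$ is represented by a complex of projectives in degrees $[a,b]$, then so is $T$.*

**Corollary B.** *Let $n\ge0$.*

1. *An $A$-module $T$ with $\operatorname{Tor}_{>0}^R(T,S)=0$ is $n$-tilting if and only if the $B$-module $T\otimes_RS$ is $n$-tilting. In particular, being $n$-tilting is an ad-property in the sense of [HST].*
2. *Let $\{X_i\to X\}$ be an fpqc covering of a scheme. A quasi-coherent sheaf on $X$ is locally $n$-tilting if and only if its pullback to each $X_i$ is locally $n$-tilting.*

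For unbounded silting objects the answer is different.

**Theorem C.**

1. *In the Setting, suppose that $S$ generates $D(R)$. Then an arbitrary $T\in D(A)$ is silting if and only if $T_S$ is silting.*
2. *There are a faithfully flat map $R\to S$ of commutative rings and an object $T\in D(R)$ such that $T\otimes_RS$ is silting but $T$ is not.*

The hypothesis of (1) holds for faithfully flat maps of finite presentation, because these are descendable [Ma, §3]. Thus the property of being silting, with no boundedness or finite type assumption, is Zariski local and fppf local, but it is not fpqc local.

The main new step is Proposition 4.1. It shows that $T$ and the class $\{Y:Y_S\in T_S^{\perp_{>0}}\}$ have the same orthogonal, whether or not $S$ generates. In the bounded case this class contains a shift of $A$, so $T$ generates.

## 2. Preliminaries

A complex is *semi-free* if it has a well-ordered homogeneous basis such that the differential of each basis element lies in the span of the earlier ones. Semi-free complexes are K-projective, and every complex is quasi-isomorphic to one. Each finite subset of the basis lies in a finite subset that spans a subcomplex. We call such subcomplexes *finite based*; they are perfect.

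We write $\operatorname{Hom}_K$ for Hom in the homotopy category. Filtrations are well-ordered, continuous and exhaustive, and start at $0$. The following is Eklof's lemma for complexes.

**Lemma 2.1.** *Let $(L_\alpha)$ be a filtration of a complex $L$ with degreewise split inclusions $L_\alpha\subseteq L_{\alpha+1}$. If $\operatorname{Hom}_K(L_{\alpha+1}/L_\alpha,Y)=0$ for all $\alpha$, then $\operatorname{Hom}_K(L,Y)=0$.*

*Proof.* Let $g:L\to Y$ be a chain map, and let $h$ be a null-homotopy of $g|_{L_\alpha}$. Extend $h$ to $L_{\alpha+1}$ as a graded map. Then $g-dh-hd$ induces a chain map on $L_{\alpha+1}/L_\alpha$. Adding a null-homotopy of that map to $h$ gives a null-homotopy of $g|_{L_{\alpha+1}}$ that extends the given one. At limit ordinals take unions. ∎

A *preaisle* is a full subcategory of $D(A)$ closed under isomorphisms, coproducts, extensions and $[1]$. Let $\langle G\rangle$ be the smallest preaisle containing an object $G$. By [AJS, §3], $(\langle G\rangle,G^{\perp_{\le0}})$ is a t-structure. So every $X$ lies in a triangle
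$$U\to X\to Z\to U[1],\qquad U\in\langle G\rangle,\quad Z\in G^{\perp_{\le0}}.\tag{1}$$
In particular, if $T$ is silting, then $T^{\perp_{>0}}=\langle T\rangle$ and $T$ generates.

We use two standard closure properties of a preaisle $\mathcal Y$.

- **(P1)** $\mathcal Y$ is closed under direct limits of complexes.
- **(P2)** If $A$ is an $R$-algebra, $Y\in\mathcal Y$ and $M$ is an $R$-module, then $Y\otimes_R^{\mathbf L}M\in\mathcal Y$.

Indeed, the telescope triangle shows that $\mathcal Y$ is closed under unions of ascending sequences of complexes. For (P1), apply this to the totalized bar resolution of the direct limit. It is quasi-isomorphic to the direct limit because cohomology commutes with direct limits. For (P2), apply it to the tensor product of $Y$ with a free resolution of $M$.

**Lemma 2.2.** *Let $\mathcal Y$ be a preaisle and $T$ an object such that*
$$T\in\mathcal Y\subseteq T^{\perp_{>0}}\qquad\text{and}\qquad\mathcal Y\cap T^{\perp_{\mathbb Z}}=0.$$
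*Then $T^{\perp_{\mathbb Z}}=\mathcal Y^{\perp_{\mathbb Z}}$. If $\mathcal Y$ generates, then $T$ is silting and $T^{\perp_{>0}}=\mathcal Y$.*

*Proof.* Let $X\in T^{\perp_{\mathbb Z}}$ and $Y\in\mathcal Y$. Take the triangle (1) for $G=T\oplus Y$. Then $U\in\mathcal Y\subseteq T^{\perp_{>0}}$. For $j\le0$, the outer terms of the exact sequence
$$\operatorname{Hom}(T,Z[j-1])\to\operatorname{Hom}(T,U[j])\to\operatorname{Hom}(T,X[j])$$
vanish. Hence $U\in\mathcal Y\cap T^{\perp_{\mathbb Z}}=0$. So $X\cong Z$ and $\operatorname{Hom}(Y,X)=0$. Applying this to all shifts of $X$ gives $T^{\perp_{\mathbb Z}}\subseteq\mathcal Y^{\perp_{\mathbb Z}}$. The reverse inclusion holds because $T\in\mathcal Y$.

Now suppose that $\mathcal Y$ generates, and let $X\in T^{\perp_{>0}}$. Take (1) for $G=T$. Both $X$ and $U[1]$ lie in $T^{\perp_{>0}}$, and hence so does $Z$. Thus $Z\in T^{\perp_{\mathbb Z}}=0$. This proves $T^{\perp_{>0}}=\langle T\rangle=\mathcal Y$, so $T$ is silting. ∎

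## 3. Orthogonality passes to pure subobjects

A morphism $Y\to Y'$ in $D(A)$ is a *pure monomorphism* if $\operatorname{Hom}(C,Y)\to\operatorname{Hom}(C,Y')$ is injective for every perfect complex $C$. This section proves the following.

**Proposition 3.1.** *Let $A\to B$ be any ring homomorphism, and let $T\in D(A)$ be such that $T'=T\otimes_A^{\mathbf L}B$ is silting. Let $Y'\in D(B)$ lie in $T'^{\perp_{>0}}$, and let $Y\to Y'$ be a pure monomorphism in $D(A)$. Then $Y\in T^{\perp_{>0}}$.*

The proof is a Kaplansky dévissage, as in [RG] and [HST, Prop. 2.3]. Its countable case adapts an argument of Bazzoni and Herbera [BH]. We use three published results.

- **(F1)** A tower $(H_n)$ of abelian groups is Mittag-Leffler if and only if $\varprojlim^1H_n^{(\omega)}=0$. See [SS, §1].
- **(F2)** Let $(\mathcal A,\mathcal B)$ be a hereditary cotorsion pair of modules over any ring, with $\mathcal B$ closed under unions of well-ordered chains. Then $\mathcal B=\operatorname{Ker}\operatorname{Ext}^1(\mathcal C,-)$ for a set $\mathcal C$ of countably presented modules. This is the main theorem of Šaroch and Šťovíček [SS].
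- **(F3)** In (F2), if $\mathcal C$ contains the regular module, then every module in $\mathcal A$ is a direct summand of a $\mathcal C$-filtered module [GT, 6.14].

**Lemma 3.2.** *Let $N$ be a semi-free complex of $A$-modules with countable basis, and let $Y\to Y'$ be a pure monomorphism. If $\operatorname{Hom}(N,Y'^{(\omega)}[j])=0$ for $j=1,2$, then $\operatorname{Hom}(N,Y[1])=0$.*

*Proof.* Write $N$ as an ascending union of finite based subcomplexes $N_n$. For every $Z$ there is a Milnor sequence
$$0\to{\varprojlim}^1\operatorname{Hom}(N_n,Z[j-1])\to\operatorname{Hom}(N,Z[j])\to\varprojlim\operatorname{Hom}(N_n,Z[j])\to0.$$
Take $Z=Y'^{(\omega)}$. By (F1) and compactness of the $N_n$, the towers $\operatorname{Hom}(N_n,Y')$ and $\operatorname{Hom}(N_n,Y'[1])$ are Mittag-Leffler. The second tower has limit zero, and hence so does its subtower $\operatorname{Hom}(N_n,Y[1])$.

For $m\ge n$, a morphism $g:N_n\to Y$ extends to $N_m$ if and only if its composite with $(N_m/N_n)[-1]\to N_n$ vanishes. By purity, this holds if and only if the composite $N_n\to Y\to Y'$ extends to $N_m$. Therefore the tower $\operatorname{Hom}(N_n,Y)$ is Mittag-Leffler too. The Milnor sequence for $Z=Y$ and $j=1$ gives the claim. ∎

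**Lemma 3.3.** *Let $P'$ be a semi-free complex that is silting in $D(B)$, and put $\mathcal Y'=P'^{\perp_{>0}}$. Then $P'$ is a direct summand of a complex $L$ that has a filtration whose consecutive quotients $Q$ satisfy:*

1. *each $Q^n$ is a countably generated projective module;*
2. *$\operatorname{Hom}_K(Q,Y[1])=0$ for every complex $Y$ in $\mathcal Y'$.*

*Proof.* We first express complexes as modules over a unital ring. Let $\Omega$ be the ring that is free over $B$ on symbols $1,e_n,d_n$ ($n\in\mathbb Z$) commuting with $B$, where the $e_n$ are orthogonal idempotents, $d_n=e_nd_ne_{n+1}$, and $d_nd_m=0$.

An $\Omega$-module $M$ gives a complex $\rho M=(Me_n)_n$. The functor $\rho$ is exact. It has an exact left adjoint $\iota X=\bigoplus X^n$ and an exact right adjoint $\pi X=\prod X^n$, and $\rho\iota=\rho\pi=\mathrm{id}$. Writing $\mathrm{Ch}$ for the abelian category of complexes of $B$-modules, we obtain
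$$\operatorname{Ext}^j_\Omega(\iota X,M)\cong\operatorname{Ext}^j_{\mathrm{Ch}}(X,\rho M),\qquad\operatorname{Ext}^j_\Omega(M,\pi X)\cong\operatorname{Ext}^j_{\mathrm{Ch}}(\rho M,X).$$
If $X$ has projective terms, then $\operatorname{Ext}^j_{\mathrm{Ch}}(X,Y)\cong\operatorname{Hom}_K(X,Y[j])$ for $j\ge1$. For $j=1$ this holds because all extensions split degreewise. For larger $j$, shift dimension using the projective object $\operatorname{Cone}(\mathrm{id}_{X[-1]})$. Hence
$$\mathcal B:=\{M:\operatorname{Ext}_\Omega^{>0}(\iota P',M)=0\}=\{M:\rho M\in\mathcal Y'\}.$$

This is the right class of a hereditary cotorsion pair, and it is closed under unions of chains by (P1). By (F2) and (F3), $\iota P'$ is a summand of a module filtered by countably presented modules $C$ with $\operatorname{Ext}^1_\Omega(C,\mathcal B)=0$. Applying $\rho$, we see that $P'$ is a summand of a complex filtered by the complexes $Q=\rho C$. These have countably generated terms.

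For $Y\in\mathcal Y'$ we have $\pi Y\in\mathcal B$, so $\operatorname{Ext}^1_{\mathrm{Ch}}(Q,Y)=0$. In particular this applies to the acyclic complex $Y=(M\xrightarrow{1}M)$ in degrees $n-1,n$, for any $B$-module $M$. For that complex, $\operatorname{Ext}^1_{\mathrm{Ch}}(Q,Y)=\operatorname{Ext}^1_B(Q^n,M)$. So each $Q^n$ is projective. This proves (1), and (2) follows. ∎

*Proof of Proposition 3.1.* Represent $T$ by a semi-free complex $P$ with basis $I$. Apply Lemma 3.3 to $P'=P\otimes_AB$. We get chain maps $u:P'\to L$ and $v:L\to P'$ with $vu=1$.

The filtration of $L$ splits degreewise. So $L=\bigoplus_{\gamma\in J}Q_\gamma$ as a graded module, where $J$ is well-ordered, the $Q_\gamma$ are the consecutive quotients, and $d(Q_\gamma)\subseteq\bigoplus_{\delta\le\gamma}Q_\delta$.

For $\Sigma\subseteq I\sqcup J$, let $P_\Sigma\subseteq P$ be the span of $\Sigma\cap I$, and let $L_\Sigma=\bigoplus_{\gamma\in\Sigma\cap J}Q_\gamma$. Call $\Sigma$ *closed* if $P_\Sigma$ and $L_\Sigma$ are subcomplexes and
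$$u(P_\Sigma\otimes_AB)\subseteq L_\Sigma,\qquad v(L_\Sigma)\subseteq P_\Sigma\otimes_AB.$$
Each $Q_\gamma$ is countably generated. So these conditions say that, together with each of its elements, $\Sigma$ contains a prescribed countable set. Hence unions of closed sets are closed, and every element lies in a countable closed set. We can therefore exhaust $I\sqcup J$ by a continuous chain of closed sets $\Sigma_\alpha$, starting at $\emptyset$, with countable successive differences.

The complex $N_\alpha=P_{\Sigma_{\alpha+1}}/P_{\Sigma_\alpha}$ is semi-free with countable basis. The maps $u$ and $v$ make $N_\alpha\otimes_AB$ a direct summand of $L_{\Sigma_{\alpha+1}}/L_{\Sigma_\alpha}$, and the latter is filtered by some of the $Q_\gamma$. By Lemma 2.1 and adjunction,
$$\operatorname{Hom}_{D(A)}(N_\alpha,Z[1])=0\qquad\text{for all }Z\in T'^{\perp_{>0}}.$$
This applies to $Z=Y'^{(\omega)}$ and $Z=Y'^{(\omega)}[1]$. Lemma 3.2 gives $\operatorname{Hom}(N_\alpha,Y[1])=0$, and Lemma 2.1 then gives $\operatorname{Hom}(T,Y[1])=0$. Finally, apply the same argument to $Y[j]\to Y'[j]$ for each $j\ge0$. ∎

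## 4. Descent

We work in the Setting. Since $\operatorname{Tor}^R_{>0}(A,S)=0$, the restriction of $Y_S$ to $A$ is $Y\otimes_R^{\mathbf L}S$.

*The unit $Y\to Y_S$ is a pure monomorphism in $D(A)$.* To see this, let $C$ be perfect and represent $\mathbf R\!\operatorname{Hom}_A(C,Y)$ by a K-flat complex $N$ of $R$-modules. The map $\operatorname{Hom}(C,Y)\to\operatorname{Hom}(C,Y_S)$ is $H^0(N)\to H^0(N\otimes_RS)$. It is a restriction of the injective map $\operatorname{coker}d_N^{-1}\to(\operatorname{coker}d_N^{-1})\otimes_RS$. In particular,
$$H^j(Y)\to H^j(Y_S)\text{ is injective for all }j.\tag{2}$$

**Proposition 4.1.** *Suppose that $T_S$ is silting. Put $\mathcal Y'=T_S^{\perp_{>0}}$ and $\mathcal Y=\{Y\in D(A):Y_S\in\mathcal Y'\}$. Then*
$$T^{\perp_{\mathbb Z}}=\mathcal Y^{\perp_{\mathbb Z}}.$$
*If this class is zero, then $T$ is silting and $T^{\perp_{>0}}=\mathcal Y$.*

*Proof.* The class $\mathcal Y$ is a preaisle containing $T$. Proposition 3.1, applied to the units $Y\to Y_S$, gives $\mathcal Y\subseteq T^{\perp_{>0}}$. By Lemma 2.2 it remains to show that $\mathcal Y\cap T^{\perp_{\mathbb Z}}=0$. We first prove:
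$$\text{if }Y\in\mathcal Y\text{ and }\operatorname{Hom}(T,Y)=0,\text{ then }Y[-1]\in\mathcal Y.\tag{3}$$
Call a morphism *phantom* if its composite with every morphism from a perfect complex is zero.

*Step 1: every morphism $T\to Y_S$ in $D(A)$ is phantom.* Choose an exact sequence of $R$-modules $0\to M\to R^{(I)}\to S\to0$. It gives a triangle
$$Y\otimes_R^{\mathbf L}M\to Y^{(I)}\to Y_S\to(Y\otimes_R^{\mathbf L}M)[1].$$
By (P2), $Y\otimes_R^{\mathbf L}M\in\mathcal Y\subseteq T^{\perp_{>0}}$. So every morphism $T\to Y_S$ lifts to a morphism $T\to Y^{(I)}$. All components $T\to Y$ of the lift vanish. A morphism from a perfect complex to $Y^{(I)}$ is determined by its components, so the lift is phantom.

*Step 2: every morphism $g:T_S\to Y_S$ in $D(B)$ is phantom.* Represent $T$ by a semi-free complex $P$. A morphism from a perfect complex over $B$ to $P\otimes_AB$ factors through $C\otimes_AB$ for some finite based subcomplex $C\subseteq P$. By Step 1 and adjunction, $g$ vanishes on $C\otimes_AB$.

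*Step 3: proof of (3).* Put $J=\operatorname{Hom}(T_S,Y_S)$, and complete the evaluation map $\varepsilon$ to a triangle in $D(B)$:
$$W\to T_S^{(J)}\xrightarrow{\ \varepsilon\ }Y_S\to W[1].$$
The map $\operatorname{Hom}(T_S,\varepsilon)$ is surjective, and $T_S^{(J)}$ and $Y_S$ lie in $\mathcal Y'$. The long exact sequence therefore shows that $W\in\mathcal Y'$.

By Step 2 and compactness, $\varepsilon$ is phantom. So $Y_S[-1]\to W$ is a pure monomorphism in $D(B)$. Proposition 3.1, applied to the identity homomorphism of $B$, gives $Y_S[-1]\in\mathcal Y'$. This proves (3).

Now let $Y\in\mathcal Y\cap T^{\perp_{\mathbb Z}}$. Iterating (3) gives $Y_S[-m]\in\mathcal Y'$ for all $m\ge0$. Thus $Y_S\in T_S^{\perp_{\mathbb Z}}=0$, and $Y=0$ by (2). ∎

**Ascent.** We recall the argument for completeness; compare [BHM]. Let $T$ be silting. By adjunction, $T_S$ generates $D(B)$, and $T_S^{\perp_{>0}}$ consists of the complexes whose restriction to $A$ lies in $T^{\perp_{>0}}$. This class is a preaisle, and it contains $T_S$ by (P2). So $T_S$ is silting by Lemma 2.2. It is clearly bounded if $T$ is.

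**Proof of Theorem A.** Ascent was just proved. Suppose that $T_S$ is silting and is represented by a complex of projectives in degrees $[a,b]$. Then $D^{\le a}(B)\subseteq\mathcal Y'$, and hence $D^{\le a}(A)\subseteq\mathcal Y$. In particular $A[-a]\in\mathcal Y$, so $\mathcal Y$ generates. By Proposition 4.1, $T$ is silting and $T^{\perp_{>0}}=\mathcal Y$.

By (2), the cohomology of $T$ lies in degrees $[a,b]$. Represent $T$ by a complex $P$ of projectives in degrees $\le b$, and put $Z=\operatorname{coker}d_P^{a-1}$. Then
$$T\cong(Z\to P^{a+1}\to\dots\to P^b),$$
and $\dots\to P^{a-1}\to P^a$ is a projective resolution of $Z$. For every $A$-module $M$ we have $M[-a]\in\mathcal Y$, so
$$\operatorname{Ext}^1_A(Z,M)\cong\operatorname{Hom}(T,M[1-a])=0.$$
Thus $Z$ is projective. ∎

**Proof of Corollary B.** In (1) we have $T_S\cong T\otimes_RS$, and we apply Theorem A with $[a,b]=[-n,0]$. Ascent along arbitrary flat maps is [HST, Lemma 2.4].

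In (2), the "only if" part follows from flat ascent and Zariski locality. Conversely, let $\mathcal Q$ be a quasi-coherent sheaf whose pullbacks are locally $n$-tilting, and let $U=\operatorname{Spec}R$ be open in $X$. There are finitely many affine opens $\operatorname{Spec}S_j$ of the schemes $X_i$ that map into $U$ and jointly cover it. Then $S=\prod S_j$ is faithfully flat over $R$, and $\mathcal Q(U)\otimes_RS$ is $n$-tilting. By (1), $\mathcal Q(U)$ is $n$-tilting. ∎

**Proof of Theorem C(1).** Suppose that $T_S$ is silting, and let $X\in T^{\perp_{\mathbb Z}}$. By adjunction, $\mathbf R\!\operatorname{Hom}_A(B,X)\in T_S^{\perp_{\mathbb Z}}=0$. Since $B\cong A\otimes_R^{\mathbf L}S$, this says that $\mathbf R\!\operatorname{Hom}_R(S,X)=0$. Hence $X=0$, and Proposition 4.1 applies. ∎

## 5. Unbounded silting objects do not descend

We prove Theorem C(2). We construct a preaisle, defined by perfect complexes, that does not generate but does so after a faithfully flat base change. The ring is built by a form of Jouanolou's trick. The use of the cardinals $\aleph_n$ is in the spirit of [Ao], [Ze] and [DH].

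### 5.1. The ring

Fix a field $k$ and disjoint sets $E_1,E_2,\dots$ of cardinality $\aleph_\omega$. We call them *blocks*, and put $E=\bigcup E_i$. For $\alpha\in E_i$, let $x_\alpha$ be a tuple of $i+1$ variables. For $D\subseteq E$ put $\Lambda_D=k[x_\alpha:\alpha\in D]$, and abbreviate $\Lambda=\Lambda_E$ and $\Lambda_i=\Lambda_{E_i}$.

For each ordered pair $(\alpha,\beta)$ of indices in different blocks, let $u_{\alpha\beta}$ be a tuple of variables of the same length as $x_\alpha$. Using the dot product of tuples, define
$$R=\Lambda[u_{\alpha\beta}]\big/\big(u_{\alpha\beta}\cdot x_\alpha+u_{\beta\alpha}\cdot x_\beta-1\big).$$
The relations can be solved in the fraction field of $\Lambda$, so $R\ne0$.

For any commutative ring $G$ and any tuple $y$ in $G$, the algebra $G[u]/(u\cdot y-1)$ is flat over $G$. Indeed, its spectrum is covered by the open sets $y_j\neq0$, on which it is a polynomial ring over $G[1/y_j]$. This has two consequences.

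- $R$ is flat over $\Lambda$. So the Koszul complex $K_\alpha$ of $x_\alpha$ over $R$, placed in degrees $\le0$, resolves $R/(x_\alpha)$.
- $R$ is a direct limit of noetherian rings along flat maps, indexed by the finite subsets of $E$. So $R$ is coherent.

By Chase's theorem, products of flat modules over a coherent ring are flat. Hence
$$S=\prod_{\mathfrak m\text{ maximal}}R_{\mathfrak m}$$
is faithfully flat over $R$. Define the preaisle
$$\mathcal Y_R=\{Y\in D^{\le0}(R):K_\alpha\otimes_RY\in D^{\le-i}\text{ for all }i\ge1,\ \alpha\in E_i\},$$
and define $\mathcal Y_S\subseteq D(S)$ by the same conditions.

**Lemma 5.1.** *There is $T\in\mathcal Y_R$ such that $T_S=T\otimes_RS$ is silting.*

*Proof.* We first show that $\mathcal Y_S$ generates $D(S)$. Let $e_i\in S$ be the idempotent supported on those $\mathfrak m$ that contain $(x_\alpha)$ for some $\alpha\in E_i$. By the relations of $R$, the $e_i$ are orthogonal. For $\alpha\in E_i$, the tuple $x_\alpha$ generates the unit ideal of $(1-e_i)S$. Therefore $e_iS[i]$ and $S/\bigoplus_i e_iS$ belong to $\mathcal Y_S$. The exact sequence
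$$0\to\bigoplus_i e_iS\to S\to S\big/\bigoplus_i e_iS\to0$$
now shows that $\mathcal Y_S^{\perp_{\mathbb Z}}=0$.

Let $\mathcal S_0$ consist of $R$ and the complexes $\operatorname{Hom}_R(K_\alpha,R)[i]$ for $\alpha\in E_i$, $i\geq 1$. Then $\mathcal Y_R=\mathcal S_0^{\perp_{>0}}$ and $\mathcal Y_S=(\mathcal S_0\otimes_RS)^{\perp_{>0}}$. Put $\mathcal S=\{s[-j]:s\in\mathcal S_0,\ j\ge0\}$.

We use the small object argument. For $s\in\mathcal S_0$ define
$$W_0=s,\qquad W_{m+1}=\operatorname{Cone}\Big(\bigoplus t[-1]\to W_m\Big),\qquad T_s=\bigcup_mW_m,$$
where the sum runs over all $t\in\mathcal S$ and all chain maps $t[-1]\to W_m$. Any chain map $t[-1]\to T_s$ lands in some $W_m$ and becomes null-homotopic in $W_{m+1}$. So $T_s\in\mathcal Y_R$. Put $T=\bigoplus_{s\in\mathcal S_0}T_s$. Then $T\in\mathcal Y_R$, and $T_S\in\mathcal Y_S$ by flatness.

The complexes $T_s$ and $T_s/s$ are semi-free and are filtered by sums of members of $\mathcal S$. By Lemma 2.1, for every $Y\in\mathcal Y_S$,
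$$\operatorname{Hom}(T_S,Y[1])=0\qquad\text{and}\qquad\operatorname{Hom}((T_s/s)\otimes_RS,Y[1])=0.$$
The first equality gives $\mathcal Y_S\subseteq T_S^{\perp_{>0}}$. The second shows that every morphism $s\otimes_RS\to Y$ extends to $T_s\otimes_RS$.

So if $Y\in\mathcal Y_S$ and $\operatorname{Hom}(T_S,Y)=0$, then $\operatorname{Hom}(s\otimes_RS,Y)=0$ for all $s\in\mathcal S_0$. That is, $Y[-1]\in\mathcal Y_S$. Iterating this and using $\mathcal Y_S\subseteq D^{\le0}$, we get $\mathcal Y_S\cap T_S^{\perp_{\mathbb Z}}=0$. By Lemma 2.2, $T_S$ is silting. ∎

It remains to show that $\mathcal Y_R$ does not generate $D(R)$.

### 5.2. Vanishing of derived limits

For a finite set $F\subseteq D\subseteq E$, let $\mathfrak a_{D,F}$ be the ideal $\prod_{\alpha\in F}(x_\alpha)$ of $\Lambda_D$. For a $k$-vector space $V$ put
$$\Phi^q_D(V)={\varprojlim_F}^q\,(\mathfrak a_{D,F}\otimes_kV),$$
where $F$ runs over the finite subsets of $D$. Recall that the derived limits of an inverse system $(M_F)$ are computed by the Roos complex, whose term in degree $q\geq 0$ is $\prod_{F_0\subseteq\dots\subseteq F_q}M_{F_0}$.

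**Lemma 5.2.** *$\Phi^q_{E_i}=0$ for all $i$ and $q$.*

*Proof.* Let $D$ and $D'$ be disjoint. Then $\mathfrak a_{D\sqcup D',F\sqcup F'}=\mathfrak a_{D,F}\otimes_k\mathfrak a_{D',F'}$. So the spectral sequence for an iterated limit reads
$${\varprojlim_{F'}}^p\,\Phi_D^q(\mathfrak a_{D',F'}\otimes_kV)\ \Longrightarrow\ \Phi^{p+q}_{D\sqcup D'}(V).$$
Suppose that $\Phi_D^q=0$ for $q<n$. Then
$$\Phi^q_{D\sqcup D'}=0\ \text{ for }q<n,\qquad\Phi^n_{D\sqcup D'}(V)=\varprojlim_{F'}\Phi_D^n(\mathfrak a_{D',F'}\otimes_kV).\tag{4}$$

We claim that this last limit is zero if $|D'|>\lambda:=|D|+\aleph_0$. Inclusions of vector spaces split. So the limit is the intersection of the subspaces $\Phi_D^n(\mathfrak a_{D',F'}\otimes V)$ of $\Phi_D^n(\Lambda_{D'}\otimes V)$.

Let $g$ lie in this intersection, and represent it by a Roos cocycle. The cocycle has at most $\lambda$ components, and each involves finitely many variables. Hence there is $\alpha\in D'$ such that no variable of $x_\alpha$ occurs in it. Let $\theta$ be the linear endomorphism of $\Lambda_{D'}\otimes V$ that sets $x_\alpha=0$. Then $\Phi_D^n(\theta)g=g$. But $\theta$ kills $\mathfrak a_{D',\{\alpha\}}\otimes V$, so $\Phi_D^n(\theta)g=0$. This proves the claim.

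Choose $\emptyset=D_0\subset D_1\subset\dots\subset E_i$ with $|D_n|=\aleph_n$ for $n\ge1$. By the claim and induction, $\Phi^q_{D_n}=0$ for $q<n$. By the first part of (4), $\Phi^q_{E_i}=0$ for $q<n$. Since $n$ is arbitrary, the lemma follows. ∎

### 5.3. A nonzero object orthogonal to $\mathcal Y_R$

For $\alpha\in E_i$, let $C_\alpha$ be the Čech complex of the standard cover of punctured affine $(i+1)$-space:
$$C_\alpha^n=\prod_{j_0<\dots<j_n}k[x_\alpha]\big[(x_{\alpha,j_0}\cdots x_{\alpha,j_n})^{-1}\big]\qquad(n\ge0).$$
Its cohomology lies in degrees $0$ and $i$, and the unit $k[x_\alpha]\to C_\alpha$ is an isomorphism on $H^0$.

For $D\subseteq E$, let $C_D$ be the direct limit, along the units, of the complexes
$$\Lambda_{D\setminus F}\otimes_k\bigotimes_{\alpha\in F}C_\alpha\qquad(F\subseteq D\text{ finite}).$$
This is a complex of $\Lambda_D$-modules in degrees $\ge0$, and it has the following properties.

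- **(a)** Each term of $C_D$ is a direct sum of $\Lambda_D$-algebras $\bigotimes_{\alpha\in D}C_\alpha^{n_\alpha}$. In each of these algebras, every tuple $x_\alpha$ with $\alpha\in D$ generates the unit ideal.
- **(b)** By the Künneth formula, $H^0(C_D)=\Lambda_D$, and the cone of $\Lambda_i\to C_{E_i}$ has cohomology only in degrees $\ge i$.

Put $X=R\otimes_\Lambda C_E$. By flatness, $H^0(X)=R\ne0$.

**Lemma 5.3.** *$X\in\mathcal Y_R^{\perp_{\mathbb Z}}$.*

*Proof.* Fix $Y\in\mathcal Y_R$ and $i\ge1$, and put
$$\mathcal W=\{W\in D(R):\operatorname{Hom}(Y,W[j])=0\text{ for all }j<i\}.$$
Since $i$ is arbitrary, it suffices to prove that $X\in\mathcal W$.

The class $\mathcal W$ is closed under products, extensions and $[-1]$. It contains $D^{\ge i}(R)$ because $Y\in D^{\le0}(R)$. Brutal truncation therefore gives:

$(*)$ A complex in degrees $\ge0$ whose terms lie in $\mathcal W$ itself lies in $\mathcal W$.

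*Step 1: $\mathcal W$ contains every $R/(x_\alpha)$-module $N$, for $\alpha\in E_i$.* We have
$$\operatorname{Hom}_{D(R)}(Y,N[j])=\operatorname{Hom}_{D(R/(x_\alpha))}\big(Y\otimes_R^{\mathbf L}R/(x_\alpha),N[j]\big).$$
This vanishes for $j<i$, because $Y\otimes_R^{\mathbf L}R/(x_\alpha)\simeq K_\alpha\otimes_RY$ lies in $D^{\le-i}$.

*Step 2: $\mathcal W$ contains every $R$-module $M$ that is free over $\Lambda_i$.* Write $\mathfrak a_F=\mathfrak a_{E_i,F}$. By Lemma 5.2, all derived limits of the system $(\mathfrak a_FM)_F$ vanish. A constant system over a directed set has no higher limits. So $M$ is quasi-isomorphic, over $R$, to the Roos complex of $(M/\mathfrak a_FM)_F$.

Each $M/\mathfrak a_FM$ has a finite filtration whose factors are modules as in Step 1. Hence the terms of the Roos complex lie in $\mathcal W$, and $M\in\mathcal W$ by $(*)$.

*Step 3.* Put $D=E\setminus E_i$ and $X_i=R\otimes_{\Lambda_D}C_D$. *We claim that the terms of $X_i$ are free over $\Lambda_i$.*

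By (a), it suffices to treat $R\otimes_{\Lambda_D}G$, where $G$ is a $\Lambda_D$-algebra containing tuples $b_\beta$ with $b_\beta\cdot x_\beta=1$ for all $\beta\in D$. For $\alpha\in E_i$ and $\beta\in D$, replace the variables $u_{\beta\alpha}$ by
$$u'_{\beta\alpha}=u_{\beta\alpha}+(u_{\alpha\beta}\cdot x_\alpha)\,b_\beta,$$
and keep all the other variables. This change of variables is invertible. It turns the relation for $\{\alpha,\beta\}$ into $u'_{\beta\alpha}\cdot x_\beta=1$.

Now no relation involves a variable of $\Lambda_i$. So $R\otimes_{\Lambda_D}G\cong\Lambda_i\otimes_kH$ as a $\Lambda_i$-algebra, for some $k$-algebra $H$. This proves the claim.

*Step 4.* By Steps 2 and 3 and $(*)$, we have $X_i\in\mathcal W$. Moreover $X=X_i\otimes_{\Lambda_i}C_{E_i}$, so the cone of $X_i\to X$ is
$$X_i\otimes_{\Lambda_i}\operatorname{Cone}(\Lambda_i\to C_{E_i}).$$
Both factors are bounded below. The first consists of free $\Lambda_i$-modules in degrees $\ge0$. The second has cohomology only in degrees $\ge i$, by (b). So the cone lies in $D^{\ge i}(R)\subseteq\mathcal W$. Hence $X\in\mathcal W$. ∎

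**Proof of Theorem C(2).** Take $T\in\mathcal Y_R$ as in Lemma 5.1, so that $T\otimes_RS$ is silting. By Lemma 5.3, $T^{\perp_{\mathbb Z}}$ contains the nonzero object $X$. Hence $T$ is not silting. ∎

## References

- **[AJS]** L. Alonso Tarrío, A. Jeremías López, M. J. Souto Salorio, *Construction of t-structures and equivalences of derived categories*, Trans. Amer. Math. Soc. 355 (2003).
- **[Ao]** K. Aoki, *On cohomology of locally profinite sets*, arXiv:2411.05995.
- **[BH]** S. Bazzoni, D. Herbera, *One dimensional tilting modules are of finite type*, Algebr. Represent. Theory 11 (2008).
- **[BHM]** S. Breaz, M. Hrbek, G. C. Modoi, *Silting, cosilting, and extensions of commutative rings*, arXiv:2204.01374.
- **[BMM]** S. Breaz, A. Marcuş, G. C. Modoi, *Migration of silting objects via adjoint pairs*, arXiv:2606.25187.
- **[Br]** S. Breaz, *The ascent-descent property for 2-term silting complexes*, arXiv:1905.02885.
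- **[DH]** G. Dai, J. Hu, *Gorenstein and Ding injectivity over coherent rings*, arXiv:2611.29347.
- **[GT]** R. Göbel, J. Trlifaj, *Approximations and Endomorphism Algebras of Modules*, 2nd ed., de Gruyter, 2012.
- **[He]** D. Herbera, *The Mittag-Leffler condition descents via pure monomorphisms*, arXiv:2209.14929.
- **[HST]** M. Hrbek, J. Šťovíček, J. Trlifaj, *Zariski locality of quasi-coherent sheaves associated with tilting*, arXiv:1712.08899.
- **[Ma]** A. Mathew, *The Galois group of a stable homotopy theory*, Adv. Math. 291 (2016); arXiv:1404.2156.
- **[PS]** L. Positselski, J. Šťovíček, *The tilting-cotilting correspondence*, arXiv:1710.02230 (numbering as cited in [HST, §4]).
- **[RG]** M. Raynaud, L. Gruson, *Critères de platitude et de projectivité*, Invent. Math. 13 (1971).
- **[SS]** J. Šaroch, J. Šťovíček, *The countable Telescope Conjecture for module categories*, Adv. Math. 219 (2008); arXiv:0801.3936.
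- **[Ze]** I. Zelich, *Faithfully flat ring maps are not descendable*, arXiv:2405.08124.
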